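\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}{\Large\textbf{When does string shoving saturate the strangeness\\ enhancement from colour ropes?}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Rope hadronization gives a strangeness enhancement that keeps rising with multiplicity, while the data level off in heavy-ion collisions. String shoving was proposed as the remedy, and a saturation has recently been introduced phenomenologically. We treat the question analytically, for any number of strings. Shoving that ignores colour cannot give a plateau: for any force law, and also for non-parallel strings, the mean effective tension grows at least as the square root of the string density. If instead the probability for a string to join a rope falls with the energy of the resulting multiplet, a plateau always forms, however weak this dependence is. We obtain the plateau in closed form under detailed balance, and show that saturation also occurs in a closed system of partially overlapping strings in equilibrium.
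}

\section{Introduction}

The yields of strange hadrons relative to pions grow with multiplicity in p-p and p-Pb collisions and flatten out in Pb-Pb \cite{ALICE}. In the Lund model the growth comes from colour ropes \cite{Biro,Rope}, in which overlapping strings break with an increased tension. Overlapping strings also push each other apart, an effect called shoving \cite{Shove}. Chakraborty \cite{Source} combined the two mechanisms for strings of arbitrary orientation, using the parallel frame \cite{Frame}. The simulated $\Lambda/\pi$ ratio rose monotonically from p-p through p-Pb to Xe-Xe, both with and without shoving.

A later comparison of the rope model with data showed that the rise is too steep and does not level off \cite{Across}. Its authors expected shoving to supply the missing saturation by diluting the strings, and shoving was found to lower the string density \cite{Vertices}. Most recently, Bierlich \cite{Colours} introduced a phenomenological saturation of the breakup force, motivated by a three-string example of colour screening. He pointed out that this example is conditional on a selected colour channel, and that net screening requires dynamics which generates colour correlations when all outcomes are included.

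Here we determine when shoving produces a plateau. Theorem \ref{th:blind} shows that dilution by a colour-blind force cannot do so. Theorem \ref{th:walk} gives a dynamics that does, with all SU(3) channels and any number of strings, and shows that in this dynamics colour dependence is both necessary and sufficient. Theorem \ref{th:closed} establishes saturation for a closed system, including screening through partial overlaps. All results concern the string breakups, and no event generation is involved.

\section{Review of previous implementations}
\label{sec:review}

A rope in the multiplet $\{p,q\}$ has dimension $d$ and tension $k\kappa$, and it breaks with the effective tension $\kappa_{\rm eff}=h\kappa$ \cite{Rope,Across}:
\begin{equation}
\label{eq:dkh}
d=\frac{(p+1)(q+1)(p+q+2)}{2},\qquad k=\frac{p^2+pq+q^2+3p+3q}{4},\qquad h=\frac{2p+q+2}{4},
\end{equation}
where $\kappa$ is the tension of a single string. Tunnelling changes the $s/u$ ratio from $\rho<1$ to $\rho^{1/h}$. A quark-pair breakup is therefore strange with probability $f=1/(1+2\rho^{-1/h})$, and the overall $s/u$ ratio is
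\begin{equation}
\label{eq:lambda}
\lambda_s=\frac{2\langle f\rangle}{1-\langle f\rangle}\;\ge\;\rho^{\langle 1/h\rangle},
\end{equation}
where the average runs over breakups and colours. The inequality is Jensen's, since $f$ is convex in $1/h$.

The multiplet comes from a random walk in colour space \cite{Biro,Rope}, whose many-step limit is studied in \cite{Jeon}. The walk starts from the breaking string, $\{1,0\}$, and takes one step for each of the $N$ strings overlapping it. A parallel string gives
\begin{equation}
\label{eq:steps}
\{p,q\}\to\{p+1,q\},\quad\{p-1,q+1\},\quad\{p,q-1\},
\end{equation}
each with probability $d'/3d$, where a prime denotes the value after the step. For an antiparallel string the roles of $p$ and $q$ are exchanged. Three colour rules are in use: this free walk \cite{Rope}, the walk with $p=0$ excluded \cite{Across}, and always taking the highest multiplet \cite{Jets}.

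The number $N$ is obtained by adding up fractional overlaps. In the parallel frame of two string pieces, the overlap is \cite{Jets}
\begin{equation}
\label{eq:overlap}
w=\frac{\cos\phi}{\cos(\phi/2)}\exp\left(-\frac{\delta_y^2\cos(\phi/2)+\delta_z^2}{4R^2}\right),
\end{equation}
where $\phi\le\pi/2$ is the skewness angle, $(\delta_y,\delta_z)$ is the separation and $R$ is the string radius.

Shoving of parallel strings follows from the repulsive potential $2g\kappa w$, with strength $g$. It moves the strings without reference to the multiplet they later form. We call any such motion \emph{colour-blind}: once the final positions are given, the multiplets follow one of the three rules above.

\section{New treatment of string shoving and rope hadronization}

\subsection{The tension along the colour walk}

The walk is two-dimensional, but its effect on $h$ can be bounded in terms of $h$ alone. We write $\E$ for the average over colours.

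\begin{lemma}
\label{lem:walk}
For all three colour rules and any sequence of $N$ parallel and antiparallel strings,
\begin{equation}
\label{eq:FG}
\E\,h\ \ge\ F(N)=\frac{\sqrt{9+2N}-1}{2},\qquad \E\,\frac1h\ \le\ G(N)=\frac{4}{\sqrt{49+4N}-3}.
\end{equation}
\end{lemma}

\begin{proof}
Put $P=p+1$ and $Q=p+q+2$. Then $P+Q=4h+1$ and $Q-P\ge1$, so that $PQ\le2h(2h+1)$. In the free walk a parallel string changes $h$ by $+\frac12$ or $-\frac14$. The upward step has probability
\begin{equation}
\frac13\Big(1+\frac1P\Big)\Big(1+\frac1Q\Big)=\frac13\Big(1+\frac{4h+2}{PQ}\Big)\ \ge\ \frac{h+1}{3h}.
\end{equation}
An antiparallel string changes $h$ by $+\frac14$ or $-\frac12$. The downward step has probability
\begin{equation}
\frac13\Big(1-\frac1P\Big)\Big(1-\frac1Q\Big)=\frac13\Big(1-\frac{4h}{PQ}\Big)\ \le\ \frac{2h-1}{3(2h+1)}.
\end{equation}
For a given multiplet before the step, it follows that
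\begin{align*}
\text{parallel:}&& \E\,h'&\ge h+\frac1{4h}, & \E\,\frac1{h'}&\le\frac1h-\frac{1}{8h(h+\frac12)(h-\frac14)},\\
\text{antiparallel:}&& \E\,h'&\ge h+\frac1{4h+2}, & \E\,\frac1{h'}&\le\frac1h-\frac{1}{8h(h+\frac12)(h+\frac14)}.
\end{align*}
The second line is the weaker one, so it holds for both orientations. It also holds for the other two colour rules, which only replace downward steps by steps ending at least as high.

Now average over the multiplet before the step. The function $h+1/(4h+2)$ is convex, so $M=\E h$ obeys $M'\ge M+1/(4M+2)$. Hence $(M+\frac12)^2$ grows by at least $\frac12$ per step.

In terms of $v=1/h$, the bound on $\E(1/h')$ equals $6+4/(2+v)-32/(4+v)$, which is concave for $v>0$. Thus $H=1/\E(1/h)$ obeys
\[
H'\ \ge\ \frac{(H+\frac12)(H+\frac14)}{H+\frac34}=H+\frac{1}{8(H+\frac34)},
\]
and $(H+\frac34)^2$ grows by at least $\frac14$ per step. Starting from $M=H=1$ gives \eqref{eq:FG}.
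\end{proof}

\subsection{The overlap after shoving}

Consider $n$ string pieces with one breakup each, for example in the central unit of rapidity. Let $w_{ij}\ge0$ be their overlaps at hadronization, with $w_{ii}=1$. If the value depends on which of the two strings is breaking, we take the smaller one. We look for a number $D$ such that
\begin{equation}
\label{eq:D}
\sum_{i,j\in S}w_{ij}\ \ge\ \frac{|S|^2}{D}\qquad\text{for every subset $S$ of the strings.}
\end{equation}
It measures how many separate strings fit into the available region.

\begin{lemma}
\label{lem:D}
(a) For parallel strings placed anywhere in a disc of radius $L$, and any integer $K\ge1$, eq.~\eqref{eq:D} holds with
\begin{equation}
\label{eq:Ddisc}
D=\frac{K}{\Pi_K(U)^2},\qquad \Pi_K(U)=e^{-U}\sum_{a=0}^{K-1}\frac{U^a}{a!},\qquad U=\frac{L^2}{4R^2}.
\end{equation}
(b) Let the strings have arbitrary orientations. Suppose that the breakups lie in a bounded space-time region, and that their distances from the ends of the pieces and the opening angles of the pieces are bounded away from zero. Then \eqref{eq:D} holds with a finite $D$ that is independent of $n$.
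\end{lemma}

\begin{proof}
(a) Write the transverse positions as complex numbers $2Rz_i$, with $u_i=|z_i|^2\le U$. Then $w_{ij}=\exp(-u_i-u_j+z_i\bar z_j+\bar z_iz_j)$, and expanding the last two terms gives
\[
\sum_{i,j\in S}w_{ij}=\sum_{a,b\ge0}\frac{1}{a!\,b!}\Big|\sum_{i\in S}e^{-u_i}z_i^a\bar z_i^{\,b}\Big|^2
\ \ge\ \sum_{a<K}\Big(\sum_{i\in S}\frac{e^{-u_i}u_i^a}{a!}\Big)^2
\ \ge\ \frac1K\Big(\sum_{i\in S}\Pi_K(u_i)\Big)^2.
\]
The last step is the Cauchy--Schwarz inequality. Since $\Pi_K$ is decreasing, (a) follows.

(b) Describe a piece by its breakup point and the directions of its two partons. By assumption these data range over a compact set. Let the data of the piece $(3,4)$ approach those of the piece $(1,2)$. Eqs.~(12) and (13) of \cite{Jets} give, with $s_{ij}=(p_i+p_j)^2$,
\[
\cos\phi=\frac{\sqrt{s_{14}s_{23}}-\sqrt{s_{13}s_{24}}}{\sqrt{s_{12}s_{34}}}\ \to\ 1 .
\]
By eq.~(11) of \cite{Jets}, the $tx$-plane of the parallel frame is spanned by a positive combination of $p_1,p_3$ and a positive combination of $p_2,p_4$. It therefore tends to the space-time plane of the first piece. The separation is measured orthogonally to this plane, so $\delta_y,\delta_z\to0$ and $w\to1$.

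By compactness, the set of data can be divided into finitely many cells, say $m$, inside each of which $w\ge\frac12$. If $S_c$ is the part of $S$ in cell $c$, the sum in \eqref{eq:D} is at least $\frac12\sum_c|S_c|^2\ge|S|^2/2m$.
\end{proof}

With $K=\lceil U+U^{2/3}\rceil$, Chebyshev's inequality gives $D/U\to1$ for large discs. This is optimal, because uniformly spread strings have $\sum_jw_{ij}\simeq n/U$ at high density.

\subsection{Colour-dependent shoving}

The force between a string and a rope depends on the multiplet they form. If a step changes $k$ by $\Delta=k'-k$, the interaction energy at full overlap is $(\Delta-1)\kappa$. For two parallel strings this is $+\kappa/2$ in the sextet and $-\kappa$ in the antitriplet, as emphasized in \cite{Colours}.

We include this dependence by changing one step of the free walk. The new multiplet is drawn as before, but the string joins the rope only with probability $A(\Delta)$. Otherwise it is pushed away and the rope is unchanged. We assume only that $0<A\le1$ and that $A$ is non-increasing. For example, an exponential distribution of transverse kinetic energy with mean $\theta\kappa$ per unit length overcomes the barrier with probability $A=\min(1,e^{-(\Delta-1)/\theta})$. Colour-blind shoving corresponds to a constant $A$.

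Two sum rules control this process. Let $T^a$ and $t^a$ be the colour generators of the rope and of the added string. Since $k'=\frac34(T+t)^2$, the quantity $y=\Delta-1$ is an eigenvalue of $\frac32T\cdot t$, and the probabilities $d'/3d$ define the normalized trace over the product space. From ${\rm tr}\,t^a=0$, ${\rm tr}\,t^at^b=\frac12\delta^{ab}$ and $T^2=\frac43k$ we get, for the proposed step,
\begin{equation}
\label{eq:sumrules}
\E\,y=0,\qquad \E\,y^2=\frac k2 .
\end{equation}
The interaction energy thus averages to zero, but its spread grows with the rope. This spread gives a restoring force.

\begin{lemma}
\label{lem:drift}
Let $r=\sqrt k$. Every step obeys $|r'-r|\le1$. If $A$ is not constant, choose $c>0$ such that $\epsilon=\frac12[A(-c)-A(c)]>0$. Then, for either orientation,
\begin{equation}
\label{eq:drift}
\E\,[A(\Delta)\,\Delta]\ \le\ B-\frac{\epsilon r}{2},\qquad B=1+\epsilon\Big(2c+\frac{11}{8}\Big).
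\end{equation}
\end{lemma}

\begin{proof}
The three steps in \eqref{eq:steps} have $4y=2p+q$, $q-p-3$ and $-(p+2q+6)$. Both $2p+q$ and $p+2q$ are at most $4r$. For either orientation we therefore have $-r-\frac32\le y\le r$. In particular $k'\le(r+1)^2$. The reverse of a step is also a step, so $|r'-r|\le1$.

By \eqref{eq:sumrules}, the positive and negative parts of $y$ both have mean $\frac12\E|y|$. Hence $\frac12r^2\le\frac12(2r+\frac32)\,\E|y|$. This gives $\E|y|\ge r/2-3/8$, and so $\E|\Delta|\ge r/2-11/8$.

Put $\bar A=\frac12[A(-c)+A(c)]$. Monotonicity of $A$ gives $(A-\bar A)\Delta\le-\epsilon|\Delta|$ for $|\Delta|\ge c$, and $(A-\bar A)\Delta\le\epsilon|\Delta|$ otherwise. In both cases
\[
A(\Delta)\,\Delta\ \le\ \bar A\,\Delta+2\epsilon c-\epsilon|\Delta| .
\]
Averaging, with $\E\Delta=1$ and $\bar A\le1$, gives \eqref{eq:drift}.
\end{proof}

\section{Results}

\subsection{No plateau with colour-blind shoving}

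We must specify which overlaps count. Let string $i$ count the strings in a set $J_i$, and let its walk have $N_i$ steps. We require only that
\begin{equation}
\label{eq:count}
N_i\ \ge\ \sum_{j\in J_i}w_{ij}-1,\qquad\text{and}\qquad j\in J_i\ \text{ or }\ i\in J_j\ \text{ for every pair } i\ne j.
\end{equation}
The $-1$ allows for rounding the parallel and antiparallel sums to integers. The second condition holds if every string counts all others, and also if it counts only those that break later.

\begin{theorem}
\label{th:blind}
Let $n$ strings undergo any colour-blind motion, after which \eqref{eq:D} and \eqref{eq:count} hold. Put $\nu=n/D$ and $\sigma=\sqrt{43+4\nu}$. For all three colour rules,
\begin{align}
\langle h\rangle&\ \ge\ \frac{(6+2\nu)^{3/2}-6^{3/2}}{6\nu}-\frac12,\label{eq:hbound}\\
\lambda_s&\ \ge\ \rho^{\,\chi},\qquad \chi=\frac2\nu\left[\sigma-\sqrt{43}+3\ln\frac{\sigma-3}{\sqrt{43}-3}\right].\label{eq:lbound}
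\end{align}
At high density the right side of \eqref{eq:hbound} grows as $\sqrt{2\nu}/3$, and $\chi\simeq4/\sqrt\nu$. Hence $\lambda_s\to1$.
\end{theorem}

\begin{proof}
Order the strings so that $N_1\le\dots\le N_n$. Every pair among the first $l$ strings is counted at least once, so
\[
\sum_{i\le l}N_i\ \ge\ \frac12\Big(\frac{l^2}{D}-l\Big)-l=\sum_{i\le l}x_i,\qquad x_i=\frac{i-\frac12}{D}-\frac32 .
\]
We now use the standard majorization argument \cite{Major}. Let $\Psi$ be smooth, increasing and concave on $[-\frac32,\infty)$. Then $\Psi(N_i)-\Psi(x_i)\ge\Psi'(N_i)(N_i-x_i)$. The coefficients $\Psi'(N_i)$ are non-negative and non-increasing in $i$, and the partial sums of $N_i-x_i$ are non-negative. Summation by parts gives $\sum_i\Psi(N_i)\ge\sum_i\Psi(x_i)$.

By concavity, $\Psi(x_i)$ is at least the mean of $\Psi$ over the interval of length $1/D$ centred on $x_i$. Therefore
\[
\frac1n\sum_i\Psi(N_i)\ \ge\ \frac1\nu\int_0^\nu\Psi\big(x-\tfrac32\big)\,dx .
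\]
Take $\Psi=F$ and $\Psi=-G$ from Lemma \ref{lem:walk}. The two integrals give \eqref{eq:hbound} and $\langle1/h\rangle\le\chi$, and \eqref{eq:lambda} then gives \eqref{eq:lbound}.
\end{proof}

The square root in Lemma \ref{lem:walk} is the correct power for the free walk. There \eqref{eq:sumrules} gives $\E k=N+1$, and $h\le r+\frac12$ implies $\E h\le\sqrt{N+1}+\frac12$.

Neither $g$ nor the force law appears in Theorem \ref{th:blind}. Shoving enters only through the size of the region that the strings can reach. Keeping $\langle h\rangle$ bounded for parallel strings would require $L$ to grow like $\sqrt n$, whereas strings that break at longitudinal proper time $\tau_H$ move by at most $\tau_H$. Dilution can reduce the slope over a limited range, as expected in \cite{Vertices}, but it cannot produce a plateau in the density.

As an illustration, take parallel strings in central Pb-Pb, with $R=1$ fm and $L=6.5+2=8.5$ fm. For $K=26$ we have $\Pi_K(U)=0.954$, so $D=29$ is admissible. The range $\nu=20$--$40$ then corresponds to about $600$--$1200$ strings. With the Monash value $\rho=0.217$ \cite{Monash}, the lower bounds are:
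\begin{center}
\begin{tabular}{c|cccc}
$\nu$&10&20&40&100\\\hline
$\langle h\rangle\ge$&1.46&1.97&2.76&4.40\\
$\lambda_s\ge$&0.27&0.34&0.42&0.55
\end{tabular}
\end{center}

\subsection{The plateau with colour-dependent shoving}

Here $N$ counts all encounters, whether or not the string joins the rope. The following statements hold both for $h$ and for $\max(h,1)$, which excludes tensions below $\kappa$.

\begin{theorem}
\label{th:walk}
Let $0<A\le1$ be non-increasing.
\begin{enumerate}
\item[(i)] If $A$ is constant, then $\E h\to\infty$ and $\lambda_s\to1$ as $N\to\infty$.
\item[(ii)] If $A$ is not constant, there is an $\eta>0$ such that $\E e^{\eta h}$ is bounded uniformly in $N$ and in the sequence of orientations.
\item[(iii)] If in addition the orientations are independent and equally likely, the multiplet distribution converges as $N\to\infty$. Then $\E h$ has a finite limit, and $\lambda_s$ has a limit below one.
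\item[(iv)] If moreover $A(\Delta)=e^{-\Delta/\theta}A(-\Delta)$ with $0<\theta<\infty$, the limit is
\begin{equation}
\label{eq:plateau}
\pi(p,q)=\frac1Z\,d(p,q)^2\,e^{-k(p,q)/\theta},
\end{equation}
where $Z$ is the normalization.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The accepted steps form a free walk whose length is binomial with mean $AN$. Apply Lemma \ref{lem:walk} and \eqref{eq:lambda}.

(ii) We use the exponential drift method of Hajek \cite{Hajek}. Put $\eta=\epsilon/8$ and $r_0=4B/\epsilon$, and let primes now refer to the rope after acceptance or rejection. The left side of \eqref{eq:drift} is the mean of $k'-k$, and $r'-r\le(k'-k)/2r$. For $r\ge r_0$ this gives
\[
\E(r'-r)\le\frac{B}{2r}-\frac\epsilon4\le-\eta .
\]
Since $|r'-r|\le1$, and $e^x\le1+x+\frac34x^2$ for $|x|\le1$, we obtain $\E e^{\eta(r'-r)}\le1-\eta^2/4$. For $r<r_0$ we simply have $r'\le r_0+1$. Combining the two cases,
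\[
\E e^{\eta r_{N+1}}\ \le\ \Big(1-\frac{\eta^2}4\Big)\E e^{\eta r_N}+e^{\eta(r_0+1)} .
\]
By induction, $\E e^{\eta r_N}\le4\eta^{-2}e^{\eta(r_0+1)}$ for all $N$. Finally, $\max(h,1)\le r+1$.

(iii) The walk is now a homogeneous Markov chain, and it is irreducible because $A>0$. It is aperiodic, since it can return to the singlet in two steps and in three. The bound in (ii) excludes transience and null recurrence, so the distribution converges. The same bound makes the means converge. Since $f<\frac13$ for every multiplet, the limit of $\lambda_s$ is below one.

(iv) The probability of moving to a given neighbouring multiplet is $A(\Delta)\,d'/6d$. Multiplying by \eqref{eq:plateau} gives $d\,d'e^{-k/\theta}A(k'-k)/6Z$, which is symmetric in the two multiplets. Hence $\pi$ is stationary.
\end{proof}

The Metropolis choice $A=\min(1,e^{-\Delta/\theta})$ \cite{Metropolis} satisfies (iv). The weights in \eqref{eq:plateau} are also those of two-dimensional Yang--Mills theory on a sphere \cite{Rusakov}. For $\theta=1$, direct summation gives $Z=36.41$ and the following distribution:
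\begin{center}
\begin{tabular}{c|cccccccc}
$\max(h,1)$&$1$&$5/4$&$3/2$&$7/4$&$2$&$9/4$&$5/2$&$\ge11/4$\\\hline
probability&0.291&0.216&0.200&0.144&0.084&0.041&0.017&0.008
\end{tabular}
\end{center}
The mean is $1.44$, and $\lambda_s=0.33$ for $\rho=0.217$. For $\theta=\frac12$ the corresponding values are $1.09$ and $0.24$.

For large $\theta$ the sum becomes an integral. Define $\varrho^2=4k+3$ and $2p+q+3=2\varrho\cos\alpha$, with $0<\alpha<\pi/3$. Then $d=\varrho^3\sin3\alpha/(3\sqrt3)$, and the measure is proportional to $\varrho^7e^{-\varrho^2/4\theta}\sin^23\alpha\,d\varrho\,d\alpha$. This gives $\langle\varrho\rangle=35\sqrt{\pi\theta}/16$ and $\langle\cos\alpha\rangle=54\sqrt3/(35\pi)$. Since $h=\frac12\varrho\cos\alpha-\frac14$,
\begin{equation}
\langle h\rangle\simeq\frac{27\sqrt3}{16\sqrt\pi}\sqrt\theta-\frac14 .
\end{equation}
Already at $\theta=1$ this reproduces the value $1.40$ obtained by summing \eqref{eq:plateau} without the lower limit on $h$. The plateau depends on neither the string radius nor the collision system, except through $\theta$.

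\subsection{Closed systems and partial overlaps}

The walk does not follow the strings that are pushed away, and it treats each overlap as complete. We now check that saturation does not rest on these simplifications. We consider rigid strings whose positions and colours are in equilibrium, with Boltzmann weight $e^{-W/\theta}$ for an energy $W\kappa$ per unit length. Before this weight is applied, the strings are Poisson distributed with random colours and equally likely orientations. We use two models.

In the \emph{cell model}, the strings in each transverse cell form one SU(3) rope, and $W$ is the sum of the values of $k$. The Poisson mean in a cell is $\zeta$.

In the \emph{continuum model} we use the Abelian projection, which also underlies the overlaps in \cite{Across}. A string has a configuration $\xi$, comprising its position and direction. It carries one of six two-component charges $\pm e_a$, with $a=1,2,3$ and $e_a\cdot e_b=\frac12\delta_{ab}-\frac16$. The Poisson intensity $\zeta(d\xi)$ is an arbitrary finite measure, the same for all six charges. Writing $e^{(j)}$ for the charge of string $j$, we set
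\begin{equation}
W=6g\sum_{i<j}w(\xi_i,\xi_j)\,e^{(i)}\cdot e^{(j)},\qquad \Phi(\xi)=\sum_jw(\xi,\xi_j)\,e^{(j)} .
\end{equation}
Here $w$ is any positive semi-definite kernel with $w(\xi,\xi)=1$. This includes the normalized field overlap $\int\mathbf E_i\cdot\mathbf E_j$ for any profile and any directions. Two equal colours repel with the usual potential $2g\kappa w$.

A triplet string at $\xi$ breaks in its most favourable colour channel, with
\begin{equation}
h=1+6g\max_a\,e_a\cdot\Phi(\xi),
\end{equation}
where $\Phi$ is generated by the other strings. Antitriplets follow by charge conjugation. For $g=\frac14$ and full overlap with $p-1$ red and $q$ antigreen strings, this reproduces $h$ in \eqref{eq:dkh}.

\begin{theorem}
\label{th:closed}
(a) In the cell model, the multiplet distribution in a cell tends to \eqref{eq:plateau} as $\zeta\to\infty$.

(b) In the continuum model, the mean tension of a string at any $\xi$ obeys
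\begin{equation}
\label{eq:closed}
\langle h\rangle\ \le\ 1+g+2\sqrt{g^2+g\,\theta\ln3}\,,
\end{equation}
whatever the density of strings, their spatial distribution and their directions.
\end{theorem}

\begin{proof}
(a) The cells are independent. By orthogonality of the characters $\chi_{pq}$, the probability of $\{p,q\}$ before Boltzmann weighting is
\[
d(p,q)\int_{\rm SU(3)}dV\;\overline{\chi_{pq}(V)}\;\exp\Big[\zeta\Big(\tfrac13{\rm Re\,tr}\,V-1\Big)\Big].
\]
Its ratio to the singlet probability is at most $d^2$, because $|\chi_{pq}|\le d$. The ratio tends to $d^2$, because the exponential concentrates at $V=1$. Multiplying by $e^{-k/\theta}$ and using dominated convergence gives (a).

(b) We use the sine-Gordon representation, as is done for Coulomb gases \cite{Frohlich}. Put $\gamma=6g/\theta$ and $\mathcal Q=\sum_{i,j}w(\xi_i,\xi_j)\,e^{(i)}\cdot e^{(j)}$. The diagonal terms of $\mathcal Q$ are a constant per string and can be absorbed in $\zeta$. The weight is then $e^{-\gamma\mathcal Q/2}$.

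Let $\psi$ be a Gaussian field with two independent components, each with covariance $\gamma w$. Then $e^{-\gamma\mathcal Q/2}=\E_\psi\exp[i\sum_je^{(j)}\cdot\psi(\xi_j)]$. An external charge $v$ at $\xi$ changes $\mathcal Q$ to $\mathcal Q+2v\cdot\Phi(\xi)+v^2$. After the Poisson average, the partition function with this charge is
\[
\mathcal Z(v)=\E_\psi\;e^{iv\cdot\psi(\xi)}\exp\Big[2\sum_a\int\zeta(d\xi')\big(\cos(e_a\cdot\psi(\xi'))-1\big)\Big].
\]
The last factor is positive, so $\mathcal Z(v)\le\mathcal Z(0)$. With $u=-\gamma v$, this is the upper bound in
\begin{equation}
\label{eq:gauss}
1\ \le\ \big\langle e^{u\cdot\Phi(\xi)}\big\rangle\ \le\ e^{u^2/2\gamma}.
\end{equation}
The lower bound is Jensen's inequality, since $\langle\Phi\rangle=0$ by charge conjugation.

Given a string of charge $e_b$ at $\xi$, the other strings have the same distribution reweighted by $e^{-\gamma e_b\cdot\Phi(\xi)}$. By \eqref{eq:gauss}, the mean of this weight is at least one. Bound the maximum over $a$ by a sum, and use $e_a\cdot e_b\ge-\frac16$. For every $t>0$,
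\[
e^{t(\langle h\rangle-1)}\ \le\ \big\langle e^{t(h-1)}\big\rangle\ \le\ \sum_a\exp\Big[\frac\gamma2(\theta t\,e_a-e_b)^2\Big]\ \le\ 3\exp\Big[g\theta t^2+gt+\frac g\theta\Big].
\]
Taking the logarithm, dividing by $t$ and minimizing over $t$ gives \eqref{eq:closed}.
\end{proof}

Part (b) includes chains of strings that influence each other only through common neighbours, as in the three-string example of \cite{Colours}. Here no colour channel is selected, and the number of strings is arbitrary.

\paragraph{Note on assumptions and tuning:} The acceptance step in Theorem \ref{th:walk} is a model of shoving, in which incoming colours are uncorrelated with the rope. We have not derived it from the string equations of motion. Theorem \ref{th:closed} assumes equilibrium, and we have not shown that equilibrium is reached before hadronization. The parameter $\theta$ is held fixed as the density grows. A value of order one is natural, because by \eqref{eq:sumrules} each string brings a mean field energy $\kappa$ at any density, but it must be fitted. That fit, and a comparison with measured hadron ratios, require an implementation in the event generator.

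\section{Conclusion}

The continued rise of strangeness with string density, seen in simulations of ropes with shoving, holds for every colour-blind force of bounded reach. Equations \eqref{eq:hbound} and \eqref{eq:lbound} give a floor that no choice of shoving strength can remove, so dilution alone does not provide the saturation anticipated in \cite{Across}.

Colour-dependent shoving does provide it. In the rope random walk, any preference for multiplets of lower energy gives a plateau, and detailed balance fixes that plateau in terms of one parameter. The same plateau arises for SU(3) ropes in equilibrium, and in the Abelian projection the tension stays bounded for arbitrary partial overlaps. Within these models, the saturation introduced phenomenologically in \cite{Colours} is a consequence of the colour dependence of the string interaction. Testing it in PYTHIA requires one additional acceptance step in the existing colour walk.

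\end{document}
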